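# The Percentage of GBS Advantage in Gaussian Expectation Problems: Sharp Thresholds and Better Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen and Shan proposed two estimators for Gaussian expectations, GBS-P and GBS-I, based on Gaussian Boson Sampling (GBS). They estimated numerically the percentage of problems, of dimension $N$ and degree $2K$, on which each needs fewer samples than plain Monte Carlo (MC). We determine the limits of these percentages. For fixed $N$ and large $K$, they tend to 100% exactly when $N\le2$ (GBS-P) or $N\le4$ (GBS-I). For large $N$, they jump from 0% to 100% at $K\approx0.1785\,N^{3/2}/\sqrt{\log N}$ and $K\approx0.17\,N$ respectively. We also construct an unbiased classical estimator whose guaranteed sample size is smaller than that of GBS-P on every problem, for all $N$ and $K$. A variant beats both GBS-P and MC on the whole problem space when $K\ge3$ and $N\le K^2$.

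## 1 Introduction

Let $B$ be a real symmetric $N\times N$ matrix with eigenvalues $1>\lambda_1\ge\dots\ge\lambda_N>0$. Let $X$ be a centered Gaussian vector with covariance $B$ and density $g$. The Gaussian expectation problem of degree $m=2K\ge2$ asks for
$$\mu=\mathbb E f(X)=\sum_I a_IH_I,\qquad f(x)=\sum_I a_Ix^I,\qquad H_I=\mathbb EX^I=\operatorname{Haf}(B_I).$$
The coefficients are real, and sums over $I$ run over $I\in\mathbb N^N$ with $|I|=m$. A second family of problems uses an independent copy $X'$ of $X$ and asks for
$$\mu_2=\mathbb Ef_2(X,X')=\sum_Ia_IH_I^2,\qquad f_2(x,x')=\sum_Ia_Ix^Ix'^I .$$

Suppose an estimator has mean squared error $V/n$ after $n$ samples. Its *guaranteed sample size* for relative error $\epsilon$ and failure probability $\delta$ is $V/(\delta\epsilon^2\mu^2)$, with $\mu_2$ in place of $\mu$ for the second family. Estimators are therefore compared through $V$. For plain MC,
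$$V^{\rm MC}=\operatorname{Var}f(X),\qquad V_2^{\rm MC}=\operatorname{Var}f_2(X,X').$$

In [1], Andersen and Shan introduced GBS-P for $\mu$ and GBS-I for $\mu_2$, and found open sets of problems on which these beat MC exponentially. In [2], they rescaled $B$ to $tB$ so that the mean photon number is $2K$, and showed that this choice minimizes $t^{-2K}/d_t$, where $d_t=\prod_n(1-t^2\lambda_n^2)^{1/2}$. Put
$$Z=\min_{0<t<1/\lambda_1}\frac{t^{-2K}}{d_t},\qquad \|f\|^2=\sum_Ia_I^2I!.$$
The tuned estimators have
$$V^{\text{GBS-P}}=\tfrac14\big(Z\|f\|^2-\mu^2\big),\qquad V^{\text{GBS-I}}=Z\sum_Ia_I^2\,I!\,H_I^2-\mu_2^2. \tag{1}$$
GBS-P is biased and needs the signs of the $H_I$. Its constant in (1) describes only the leading order in $n$. The formula for GBS-I is printed in [2] with $t^{-4K}$. We have restored the factor $t^{2K}$ that comes from $\operatorname{Haf}((tB)_I)^2=t^{2K}H_I^2$.

Our first result improves on GBS-P at every point of the problem space. The *tilted Monte Carlo* estimator (TMC) is importance sampling from the density proportional to $(x^\intercal Bx)^Kg(x)$. Set
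$$\beta=\sqrt{\frac{8N}{\pi K(N+2K)}} .$$

**Theorem 1.1.** *TMC is unbiased and needs neither a GBS device nor hafnian signs. After $O(N^3+NK^2)$ operations of preprocessing, a sample costs $O(N^2+K)$ operations and one evaluation of $f$. For all $N,K,a,B$,*
$$V^{\rm TMC}\le\min\{0.94,\ \beta\}\;V^{\text{GBS-P}}.$$

Mixing TMC with the known radial estimator (RMC) gives an estimator MIX, defined in Section 3.2.

**Theorem 1.2.** *If $K\ge3$ and $N\le K^2$, then $V^{\rm MIX}<\min\{V^{\rm MC},V^{\text{GBS-P}}\}$ for every $B$ and every $a\ne0$.*

We next turn to the percentages. As in [2], let $a$ be uniform on the unit sphere. Independently, let $B$ be uniform for Lebesgue measure on the set $M(N)$ of symmetric matrices with spectrum in $(0,1)$. Define
$$P^{\text{GBS-P}}(N,K)=\mathbb P\big(V^{\text{GBS-P}}\le V^{\rm MC}\big),\qquad P^{\text{GBS-I}}(N,K)=\mathbb P\big(V^{\text{GBS-I}}\le V_2^{\rm MC}\big).$$
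These were estimated numerically in [2] for $3\le N\le6$ and $2\le K\le8$. We know of no earlier theorem on their limiting behavior. Write $b=\max_iB_{ii}$.

**Theorem 1.3.** *For fixed $N$,*
$$\lim_{K\to\infty}P^{\text{GBS-P}}=\mathbb P(2b>\lambda_1),\qquad \lim_{K\to\infty}P^{\text{GBS-I}}=\mathbb P(4b>\lambda_1).$$
*The first limit equals 1 if and only if $N\le2$. The second equals 1 if and only if $N\le4$.*

For $0\le t\le1$ put
$$\Phi(t)=-\log\frac{(1+\sqrt{1-t})(1+\sqrt{1+t})}{4},$$
and define
$$c_P=\frac{\Phi(1)}{2\sqrt2}\approx0.1785,\qquad c_I=\min_{1/2<t\le1}\frac{\Phi(t)}{2\log 2t}\approx0.17 .$$

**Theorem 1.4.** *Let $N\to\infty$ with $K=K(N)\ge1$, and put $K_*=c_PN^{3/2}/\sqrt{\log N}$.*

1. *$P^{\text{GBS-P}}\to0$ if $\limsup K/K_*<1$, and $P^{\text{GBS-P}}\to1$ if $\liminf K/K_*>1$.*
2. *$P^{\text{GBS-I}}\to0$ if $0<\liminf K/N\le\limsup K/N<c_I$, and $P^{\text{GBS-I}}\to1$ if $\liminf K/N>c_I$.*

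*Above either threshold, the gain over MC is $e^{\Omega(N)}$ with probability tending to 1.*

Thus GBS-P gains exponentially over plain MC on nearly all problems well before the range $K\gtrsim N^2$, in which [1] found open sets with such a gain.

The closest classical method we know is that of Lim and Oh [9, Theorem 2], who estimate optical amplitudes between product states by sampling a Husimi distribution. Their estimator can be adapted to $\mu$. With the squeezed state of $tB$, it is complex valued and has variance $4V^{\text{GBS-P}}$. With only the $2K$-photon component of that state, the variance falls to
$$W=h\|f\|^2-\mu^2,\qquad h=\sum_IH_I^2/I! .$$
TMC shares their idea of sampling from a distribution built from the squeezed state. However, it works on $\mathbb R^N$, and its variance bound $V^{\rm TMC}\le W$ needs a new inequality (Lemma 3.1). Working on $\mathbb R^N$ is what permits mixing with RMC, and the mixture improves on $W$ exponentially.

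**Theorem 1.5.** *Let $K\to\infty$ with $2\le N\le CK$ for a constant $C$, and let $L_K=e^{o(K)}$. With probability tending to 1,*
$$L_KV^{\rm MIX}\le\min\{V^{\rm MC},V^{\text{GBS-P}},W\},\qquad L_KV_2^{\rm RMC}\le\min\{V_2^{\rm MC},V^{\text{GBS-I}}\}.$$

Other recent classical algorithms estimate linear statistics of boson samplers [11], or functions of GBS outcomes for Haar-random unitary networks with bounded squeezing [4]. They achieve additive error in polynomial time and do not give the comparisons above.

As in [2], we compare sample counts and leave aside the cost of evaluating $f$. We do not claim to beat GBS-I at every point, and we leave its percentage open when $N\to\infty$ with $K=o(N)$.

Section 2 bounds the probability of observing $2K$ photons. Section 3 describes the classical estimators and proves Theorems 1.1 and 1.2. Section 4 proves Theorems 1.3–1.5, using the estimates in Appendix A.

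## 2 The GBS distribution and the probability of $2K$ photons

Let $\mathcal H$ be the space of real homogeneous polynomials of degree $m$, with the Fischer inner product $\langle f,f'\rangle=\sum_Ia_Ia'_II!$. The polynomial
$$k_x(y)=\frac{(x\cdot y)^m}{m!}=\sum_I\frac{x^Iy^I}{I!}$$
satisfies $\langle f,k_x\rangle=f(x)$. Define
$$q(y)=\mathbb E\,k_X(y)=\frac{(y^\intercal By)^K}{2^KK!}=\sum_I\frac{H_I}{I!}y^I .$$
Then
$$\mu=\langle f,q\rangle,\qquad h=\|q\|^2=\mathbb E\,q(X).$$

Let $u_n$ be orthonormal eigenvectors of $B$, and write $X=\sum_n\sqrt{\lambda_n}\,w_nu_n$ with $w$ standard normal. Then
$$q(X)=\frac1{K!}\Big(\frac12\sum_n\lambda_n^2w_n^2\Big)^K=\sum_{k_1+\dots+k_N=K}\ \prod_n\frac{(\lambda_n^2w_n^2/2)^{k_n}}{k_n!}. \tag{2}$$
With $(s)_k$ denoting the rising factorial, taking expectations gives
$$h=\sum_{k_1+\dots+k_N=K}\ \prod_nc_{n,k_n},\qquad c_{n,k}=\frac{(1/2)_k}{k!}\lambda_n^{2k}. \tag{3}$$

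The GBS distribution of $tB$ gives a pattern $I$ the probability $d_t\operatorname{Haf}((tB)_I)^2/I!$ [7]. At the optimal $t$, the probability of $2K$ photons is therefore
$$p=d_tt^{2K}h=h/Z .$$
The next lemma sharpens the bound $p<1/\sqrt{2\pi}$ of [2].

**Lemma 2.1.** *We have $p\le e^{-K}K^K/K!\le1/e$ and $4p<\beta$.*

*Proof.* Take the expectation of the first expression in (2), and substitute $w_n=\xi_n(1-t^2\lambda_n^2)^{-1/2}$ in the Gaussian integral. This gives
$$p=\mathbb E\,\frac{e^{-\Lambda}\Lambda^K}{K!},\qquad \Lambda=\frac12\sum_n\frac{t^2\lambda_n^2}{1-t^2\lambda_n^2}\,\xi_n^2,$$
with $\xi$ standard normal. Maximizing over $\Lambda$ proves the first claim.

Now write $\Lambda=s\,|\xi|^2/2$, where $s$ depends only on the direction of $\xi$. The factor $|\xi|^2/2$ is independent of $s$ and has the gamma distribution of shape $\nu=N/2$. Hence
$$p=\mathbb E\,\frac{(\nu)_K}{K!}\frac{s^K}{(1+s)^{K+\nu}}\le\frac{\Gamma(K+\nu)}{K\,\Gamma(K)\Gamma(\nu)}\,\frac{K^K\nu^\nu}{(K+\nu)^{K+\nu}}<\sqrt{\frac{\nu}{2\pi K(K+\nu)}}=\frac\beta4 .$$
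The first inequality maximizes over $s$. The second uses Stirling's formula $\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+\omega(z)}$, in which $\omega$ is positive and decreasing. ∎

## 3 The classical algorithms

Let $\ell$ be positive away from the origin, with $\mathbb E\,\ell(X)=1$. Averaging $f/\ell$ over independent samples from the density $\ell g$ estimates $\mu$ without bias, with
$$V=\mathbb E\big[f(X)^2/\ell(X)\big]-\mu^2. \tag{4}$$
The resulting guaranteed sample size involves no asymptotic approximation. Our estimators differ only in the choice of $\ell$.

### 3.1 The tilted sampling method: TMC

TMC takes $\ell=q/h$. By (2) and (3), the density $qg/h$ is a mixture of product distributions in the coordinates $w$. The component $(k_1,\dots,k_N)$ has weight $h^{-1}\prod_nc_{n,k_n}$. In that component, $w_n$ is symmetric and $w_n^2\sim\chi^2_{2k_n+1}$. This gives an exact sampler.

**Algorithm 1 (TMC).**

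1. Diagonalize $B$. Starting from $G_{N+1,j}=\mathbf 1_{j=0}$, tabulate $G_{n,j}=\sum_{k=0}^jc_{n,k}G_{n+1,j-k}$ for $j\le K$. Set $h=G_{1,K}$.
2. Set $j=K$. For $n=1,\dots,N$, choose $k_n=k$ with probability $c_{n,k}G_{n+1,j-k}/G_{n,j}$, and replace $j$ by $j-k_n$.
3. Draw independent $w_n$ with uniform signs and $w_n^2\sim\chi^2_{2k_n+1}$.
4. Record $hf(x)/q(x)$ at $x=\sum_n\sqrt{\lambda_n}\,w_nu_n$.
5. Repeat steps 2–4 and return the average.

*Proof of Theorem 1.1.* Step 1 costs $O(N^3+NK^2)$. Scanning $k=0,1,\dots$ in step 2 takes $\sum_n(k_n+1)=N+K$ steps. Step 3 needs $N+2K$ normal variables, and forming $x$ and $q(x)$ costs $O(N^2+K)$.

Lemma 3.1 below gives $V^{\rm TMC}\le\tau_KW$. Since $p\le1$,
$$W=pZ\|f\|^2-\mu^2\le p\big(Z\|f\|^2-\mu^2\big)=4p\,V^{\text{GBS-P}}. \tag{5}$$
By Lemma 2.1, $4p\tau_K<\beta$ for every $K$. Moreover, $4p\tau_K$ is at most $8/(e\pi)$ for $K=1$, at most $64/(3\pi e^2)$ for $K=2$, and at most $\sqrt{8/(3\pi)}$ for $K\ge3$. All three numbers are below $0.94$. ∎

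The key lemma uses a positive kernel and Dobrushin's contraction coefficient [3].

**Lemma 3.1.** *Let $\tau_1=2/\pi$, $\tau_2=8/(3\pi)$, and $\tau_K=1$ for $K\ge3$. For all $f\in\mathcal H$,*
$$h\,\mathbb E\frac{f(X)^2}{q(X)}-\mu^2\le\tau_K\big(h\|f\|^2-\mu^2\big).$$

*Proof.* Define $T:\mathcal H\to\mathcal H$ by $Tf=\mathbb E[f(X)k_X/q(X)]$. Then
$$\langle f',Tf\rangle=\mathbb E\big[f'(X)f(X)/q(X)\big],$$
so $T$ is symmetric and positive semidefinite. Also $Tq=\mathbb E\,k_X=q$.

Write $f=(\mu/h)q+f_\perp$ with $f_\perp\perp q$. The left side of the claim equals $h\langle f_\perp,Tf_\perp\rangle$, and the right side equals $\tau_Kh\|f_\perp\|^2$. It suffices to show that every eigenvalue $\rho$ of $T$ on $q^\perp$ is at most $\tau_K$.

Let $\varphi\in q^\perp$ be an eigenvector and put $u=\varphi/q$. This function is homogeneous of degree zero, bounded and nonconstant. For $y\neq0$ the eigenvalue equation reads
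$$\rho\,u(y)=\mathbb E\big[u(X)\,\pi_y(X)\big],\qquad \pi_y(x)=k_y(x)/q(y).$$
Because $m$ is even, $\pi_y\ge0$. By the definition of $q$, $\mathbb E\,\pi_y(X)=1$. Hence
$$\rho\,|u(y)-u(y')|\le\tfrac12\,\mathbb E|\pi_y(X)-\pi_{y'}(X)|\cdot(\sup u-\inf u).$$
Taking the supremum over $y,y'$ gives
$$\rho\le\sup_{y,y'}\tfrac12\,\mathbb E|\pi_y(X)-\pi_{y'}(X)|\le1 .$$

For $K=1,2$ we evaluate the supremum. We have $\pi_y(X)=\xi^m/(m-1)!!$, where $\xi=y\cdot X/\sqrt{y^\intercal By}$ is standard normal. Define $\xi'$ from $y'$ in the same way. For some $\alpha$, the pair $(\xi,\xi')$ is distributed as $R\,(\cos(\theta-\frac\alpha2),\cos(\theta+\frac\alpha2))$. Here $\theta$ is uniform and independent of $R$, with $\mathbb ER^2=2$ and $\mathbb ER^4=8$. Now
$$\xi^2-\xi'^2=R^2\sin\alpha\sin2\theta,\qquad \xi^2+\xi'^2=R^2(1+\cos\alpha\cos2\theta).$$
So $\mathbb E|\xi^2-\xi'^2|=4|\sin\alpha|/\pi$ and $\mathbb E|\xi^4-\xi'^4|=16|\sin\alpha|/\pi$. These give $\tau_1$ and $\tau_2$. ∎

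### 3.2 The radial and mixed methods: RMC and MIX

RMC takes
$$\ell=r,\qquad r(x)=\frac{(x^\intercal B^{-1}x)^K}{2^K(\nu)_K},\qquad \nu=\frac N2 .$$
It is the simplest spherical–radial rule [6]. A sample is $RB^{1/2}\theta$, with $\theta$ uniform on the sphere and $R^2\sim\chi^2_{N+2K}$.

The radius and direction of $B^{-1/2}X$ are independent, and $f$ is homogeneous. Therefore
$$\mathbb E\frac{f(X)^2}{r(X)}=\kappa\,\mathbb Ef(X)^2,\qquad \kappa=\frac{(\nu)_K^2}{(\nu)_{2K}}=\prod_{j=0}^{K-1}\frac{\nu+j}{\nu+j+K}. \tag{6}$$
Jensen's inequality for the concave function $z\mapsto\log\frac z{z+K}$ gives
$$\kappa\le\Big(\frac{N+K-1}{N+3K-1}\Big)^K\le\exp\Big(-\frac{2K^2}{N+3K}\Big). \tag{7}$$
For $\mu_2$, RMC applies the same change of measure to both $X$ and $X'$, which yields
$$V_2^{\rm RMC}=\kappa^2\,\mathbb Ef_2(X,X')^2-\mu_2^2\le\kappa^2V_2^{\rm MC}. \tag{8}$$

When $\beta+\kappa<1$, we define MIX as a defensive mixture in the sense of Hesterberg [8]:
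$$\ell=\gamma\,\frac qh+(1-\gamma)\,r,\qquad \gamma=\frac{1+\beta-\kappa}2 .$$
Note that $\gamma>\beta$ and $1-\gamma>\kappa$.

*Proof of Theorem 1.2.* Both $\beta$ and $\kappa$ increase with $N$, so we check $\beta+\kappa<1$ at $N=K^2$. For $K=3$, the definitions give $\beta<0.72$ and $\kappa<0.27$. For $K\ge4$, we have $\beta\le\sqrt{4/(3\pi)}<0.66$, and (7) gives $\kappa\le e^{-8/7}<0.32$.

Since $\ell\ge\gamma q/h$, equation (4) and Lemma 3.1 give $V^{\rm MIX}\le(p/\gamma)Z\|f\|^2-\mu^2$. Since $\ell\ge(1-\gamma)r$, equations (4) and (6) give $V^{\rm MIX}\le\frac\kappa{1-\gamma}\mathbb Ef(X)^2-\mu^2$. Arguing as in (5),
$$V^{\rm MIX}\le\frac\beta\gamma\,V^{\text{GBS-P}},\qquad V^{\rm MIX}\le\frac\kappa{1-\gamma}\,V^{\rm MC}. \tag{9}$$
Both factors are below 1, and both $V^{\text{GBS-P}}$ and $V^{\rm MC}$ are positive for $a\ne0$. ∎

## 4 Percentage of GBS advantage

### 4.1 Theoretical formulation

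We write $O_P(1)$ for quantities that are bounded in probability, and $o_P(1)$ for those that tend to zero in probability. For fixed $B$, each $V$ is a positive semidefinite quadratic form in $a$. Let $\bar V$ be its trace. The first step removes the randomness of $a$.

**Lemma 4.1.** *If $V,V'$ are nonzero positive semidefinite forms and $a$ is uniform on the sphere, then*
$$\log\big(V(a)/V'(a)\big)=\log(\bar V/\bar V')+O_P(1),$$
*uniformly in the forms and the dimension.*

*Proof.* The ratio is scale invariant, so we may take $a$ standard normal. For $L>1$, Markov's inequality gives $\mathbb P(V>L\bar V)\le1/L$. Diagonalizing $V$ shows that $\mathbb Ee^{-sV/\bar V}\le(1+2s)^{-1/2}$. Taking $2s=L-1$ gives $\mathbb P(V<\bar V/L)\le\sqrt{e/L}$. The same bounds hold for $V'$. ∎

The traces of the MC forms are
$$\bar V^{\rm MC}=\sum_I(H_{2I}-H_I^2),\qquad \bar V_2^{\rm MC}=\sum_I(H_{2I}^2-H_I^4).$$
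Lemma 2.1 gives $H_I^2\le hI!\le ZI!/2$. So (1) implies
$$\tfrac18Z\sum_II!\le\bar V^{\text{GBS-P}}\le\tfrac14Z\sum_II!,\qquad \tfrac12Z\sum_II!H_I^2\le\bar V^{\text{GBS-I}}\le Z\sum_II!H_I^2. \tag{10}$$

**Proposition 4.2.** *Fix $c,b_0>0$. Suppose $K\ge cN$, $b\ge b_0$, and $K$ is large in terms of $c,b_0$. Then*
$$\bar V^{\rm MC}\doteq m!\,(2b)^m,\quad \bar V_2^{\rm MC}\doteq m!^2(2b)^{2m},\quad \bar V^{\text{GBS-P}}\doteq Z\,m!,\quad \bar V^{\text{GBS-I}}\doteq Z\,m!^2b^m,$$
*where $\doteq$ means equality up to a factor $m^{O(1)}$, with constants depending only on $c,b_0$.*

*Proof.* For the lower bounds, keep only the term $I=me_i$, where $B_{ii}=b$. For this term,
$$I!=m!,\qquad H_I^2=((m-1)!!)^2b^m\doteq m!\,b^m,\qquad H_{2I}=(2m-1)!!\,b^m\doteq m!\,(2b)^m .$$
Also $H_I^2\le m!\,b^m\le\frac23H_{2I}$, so subtracting the squared mean costs only a constant factor.

For the upper bounds, Hölder's inequality gives $H_I^2\le m!\,b^m$ for every $I$. Combine this with (10), Lemma A.1, and $\sum_IH_{2I}^2\le(\sum_IH_{2I})^2$. ∎

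The variable $b$ is bounded away from zero in probability, uniformly in $N$; for large $N$ this follows from Lemma A.2. Consequently, when $K\to\infty$ and $N=O(K)$,
$$\log\frac{V^{\rm MC}}{V^{\text{GBS-P}}}=m\log 2b-\log Z+O_P(\log m), \tag{11}$$
$$\log\frac{V_2^{\rm MC}}{V^{\text{GBS-I}}}=m\log 4b-\log Z+O_P(\log m). \tag{12}$$

### 4.2 Fixed dimension

*Proof of Theorem 1.3.* Since $t<1/\lambda_1$ and $d_t\le1$, we have $Z\ge\lambda_1^m$. The choice $t^2=(1-1/m)/\lambda_1^2$ gives $Z\le2m^{N/2}\lambda_1^m$. After division by $m$, the quantities (11) and (12) therefore converge in probability to
$$\log(2b/\lambda_1)\qquad\text{and}\qquad\log(4b/\lambda_1).$$
For $s\in\{2,4\}$, the set $\{sb=\lambda_1\}$ lies in the zero set of the polynomial $\prod_i\det(B-sB_{ii}\mathbb I)$. This polynomial is nonzero at $B=\mathbb I$, so the set has measure zero. The two limits follow.

If $N\le s$, then $\lambda_1\le\operatorname{tr}B\le sb$ for every $B$, so the limit is 1. If $N>s$, take $B=\varepsilon(\mathbf 1\mathbf 1^\intercal+\varepsilon\mathbb I)$ with $\varepsilon$ small. Then $\lambda_1/b=(N+\varepsilon)/(1+\varepsilon)>s$. This inequality persists on a neighborhood of $B$, so the limit is below 1. ∎

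### 4.3 Growing dimension

Put
$$x=\frac mN,\qquad \zeta(x)=\min_{0<t\le1}\{\Phi(t)-x\log t\}.$$
The function $\zeta$ is positive, continuous and nondecreasing on $(0,\infty)$. As $x\to\infty$ its minimizer tends to 1, so $\zeta(x)\uparrow\Phi(1)$. Lemmas A.2 and A.3 give, as $N\to\infty$,
$$\log2b=(1+o_P(1))\sqrt{\frac{2\log N}N},\qquad \frac{\log Z}N\le\zeta(x)+o_P(1). \tag{13}$$
The second relation is an equality when $m\le N^2$.

*Proof of Theorem 1.4.* It is enough to prove each limit along a further subsequence of any given subsequence.

*Part 1.* The definition of $K_*$ gives $x\sqrt{2\log N/N}=\Phi(1)K/K_*$. For $K\ge N/400$, equations (11) and (13) yield
$$\frac1N\log\frac{V^{\rm MC}}{V^{\text{GBS-P}}}=(1+o_P(1))\,\Phi(1)\frac K{K_*}-\frac{\log Z}N+o_P(1).$$
If $\liminf K/K_*>1$, this is bounded below by a positive constant with probability tending to 1, because $\zeta\le\Phi(1)$.

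Suppose instead that $\limsup K/K_*<1$, so that $N^{-1}\log Z=\zeta(x)+o_P(1)$. If $x$ stays bounded, then $K/K_*\to0$ while $\zeta(x)\ge\zeta(1/200)>0$. If $x\to\infty$, then $\zeta(x)\to\Phi(1)$. In both cases the expression is negative with probability tending to 1.

It remains to treat $1\le K<N/400$. We use $z^{2i}\le i!\,3^ie^{z^2/3}$ on the support $S$ of $I$, which has at most $2K$ elements. Writing $B[S]$ for the principal submatrix,
$$H_{2I}\le I!\,9^K\det\big(\mathbb I-\tfrac23B[S]\big)^{-1/2}\le27^KI! .$$
By the arcsine law (Appendix A), $\operatorname{tr}B^2\ge N/3$ with probability tending to 1. On that event, (2) and Jensen's inequality give
$$Z\ge h\ge\frac{(\operatorname{tr}B^2/2)^K}{K!}\ge\Big(\frac N{6K}\Big)^K .$$
By (10), $\bar V^{\rm MC}/\bar V^{\text{GBS-P}}\le8(162K/N)^K$. This tends to zero uniformly in the present range, and Lemma 4.1 finishes the proof of part 1.

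*Part 2.* Put $x_*=2c_I$, and let $t_*$ attain the minimum that defines $c_I$. If $0<x<x_*$, then $\Phi(t)>x\log2t$ for all $t\in(0,1]$. For $x>x_*$ we use $t=t_*$ in the definition of $\zeta$. This gives
$$\zeta(x)>x\log2\quad(0<x<x_*),\qquad \zeta(x)\le x\log2-(x-x_*)\log2t_*\quad(x>x_*). \tag{14}$$
By (12) and (13),
$$\frac1N\log\frac{V_2^{\rm MC}}{V^{\text{GBS-I}}}=x\log2-\frac{\log Z}N+o_P(x).$$
Both limits, and the exponential gain, now follow from (13) and (14). ∎

### 4.4 Comparison with the classical algorithms

*Proof of Theorem 1.5.* By (7), $\kappa\le e^{-2K/(C+3)}$. Also $\beta\to0$, so $\gamma\to1/2$. Hence (8) and (9) give the comparisons with MC. By (5), $W\le V^{\text{GBS-P}}$ for $K\ge3$. It remains to compare with $W$ and $V^{\text{GBS-I}}$.

Every term of $\bar W=\sum_II!\,(h-H_I^2/I!)$ is nonnegative. The terms $I=me_1$ and $I=me_2$ together contribute at least $m!\,h$. By (3), $h\ge c_{1,K}\ge\lambda_1^m/m$. So (8), (9), Lemma 4.1 and Proposition 4.2 give
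$$\log\frac{V^{\rm MIX}}W\le\log\kappa+m\log\frac{2b}{\lambda_1}+O_P(\log m), \tag{15}$$
$$\log\frac{V_2^{\rm RMC}}{V^{\text{GBS-I}}}\le2\log\kappa+m\log4b-\log Z+O_P(\log m). \tag{16}$$
Passing to subsequences, we may assume that $N$ is fixed or that $N\to\infty$.

If $N$ is fixed, then $\log\kappa=-m\log2+O(\log m)$. Both right sides are then at most $m\log(b/\lambda_1)+O_P(\log m)$. This suffices, because $b<\lambda_1$ almost surely for $N\ge2$: equality would make a coordinate vector an eigenvector.

If $N\to\infty$, then $2b/\lambda_1\to1$ in probability by Lemmas A.2 and A.3. So (15) is at most $-2K/(C+3)+o_P(K)$.

For (16), Stirling's formula gives $2\log\kappa+m\log2=N\psi(x)+O(\log m)$, where
$$\psi(x)=2(1+x)\log(1+x)-(1+2x)\log(1+2x)+x\log2 .$$
The right side of (16) is thus $N\psi(x)-\log Z+o_P(m)$. If $x\to\infty$, then $\psi(x)\sim-x\log2$ and $\log Z\ge m\log\lambda_1=-o_P(m)$, which suffices.

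Otherwise we may assume that $x$ has a finite positive limit. By (13), it is enough to show that $\psi<\zeta$ on $(0,\infty)$. Since $\psi(0)=0$ and $\psi'(x)=\log2+2\log\frac{1+x}{1+2x}$, we have
$$\psi(x)<x\log2,\qquad \psi(x)\le\psi(1/\sqrt2)=\log\tfrac{1+\sqrt2}2<0.189 .$$
By (14) and monotonicity, $\zeta(x)\ge\min\{x,x_*\}\log2$. So we need only $x_*\log2>0.189$.

The power series of $\Phi$ has nonnegative coefficients, by (17) below, and begins $\frac3{16}t^2+\frac{35}{512}t^4$. For $t>1/2$ it follows that $\Phi(t)\ge\frac3{16}\cdot\frac{419}{384}\,t^2$. Also $t^2/\log2t\ge e/2$ in this range. Hence $x_*\ge\frac{3e}{32}\cdot\frac{419}{384}>0.278$, and $x_*\log2>0.192$. ∎

For fixed $N$, this proof shows where the advantage in Theorem 1.3 comes from. The factors $2^m$ in (11) and $4^m$ in (12) are due to fluctuations of the Gaussian radius, and RMC removes them.

## Appendix A. Technical lemmas

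**Lemma A.1.** *Under the hypotheses of Proposition 4.2,*
$$\sum_II!\le m^{O(1)}m!,\qquad \sum_IH_{2I}\le m^{O(1)}m!\,(2b)^m .$$

*Proof.* Remove a largest entry of $I$ and call the remaining tuple $J$. Its entries are at most $K$. For $j\le m$ we have $m!/(m-j)!\ge(m!)^{j/m}\ge(m/e)^j$. Hence $I!\le m!\,(e/m)^{|J|}J!$, and
$$\sum_II!\le N\,m!\Big(\sum_{k=0}^Kk!\,(e/m)^k\Big)^{N-1}.$$
For $1\le k\le K$,
$$k!\,(e/m)^k\le e\sqrt k\,(k/m)^k\le\frac em\,k^{3/2}2^{1-k}.$$
The inner sum is therefore $1+O(1/m)$, which proves the first bound.

For the second bound, note that $\sum_IH_{2I}=\mathbb EF$, where $F=\sum_IX^{2I}$. Put
$$Y=\max_jX_j^2,\qquad \vartheta=\frac{2b}{e^2(1+N/m)} .$$
The number $\vartheta$ is bounded below in terms of $c,b_0$. On the event $Y\le\vartheta m$,
$$F\le\binom{N+m-1}m(\vartheta m)^m\le\Big(\frac{2bm}e\Big)^m\le m!\,(2b)^m .$$

On the event $Y>\vartheta m$, take $s=(1-1/m)/Y$. Convexity gives $-\log(1-sz)\le(z/Y)\log m$ for $0\le z\le Y$. With $\eta=2\log m/(\vartheta m)$, we obtain
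$$F\le s^{-m}\prod_j(1-sX_j^2)^{-1}\le4Y^mm^{|X|^2/Y}\le4\sum_iX_i^{2m}e^{\eta|X|^2/2}.$$
For large $m$ we have $\eta\le1/2$. The function $e^{\eta|x|^2/2}g(x)$ equals $\det(\mathbb I-\eta B)^{-1/2}$ times the Gaussian density with covariance $B(\mathbb I-\eta B)^{-1}\preceq B/(1-\eta)$. So the last sum has expectation at most
$$4N(1-\eta)^{-m-N/2}(2m-1)!!\,b^m .$$
Finally, $\eta(m+N/2)=O(\log m)$ and $(2m-1)!!\le2^mm!$. ∎

**Lemma A.2.** *For $B$ uniform on $M(N)$, we have $2b-1=(1+o_P(1))\sqrt{2\log N/N}$ as $N\to\infty$.*

*Proof.* We first recall why a principal $k\times k$ block $A$ has the matrix beta density proportional to $\det(A(\mathbb I-A))^{(N-k)/2}$ on $M(k)$. Border $A$ by a column $v$ and a diagonal entry $y$. This multiplies $\det(A(\mathbb I-A))$ by
$$\big(y-v^\intercal A^{-1}v\big)\big(1-y-v^\intercal(\mathbb I-A)^{-1}v\big).$$
Integrate a power of this product over those $y$ for which both factors are positive. The result is a function of $v^\intercal(A(\mathbb I-A))^{-1}v$. Integrating over $v$ then gives a constant times $\det(A(\mathbb I-A))^{1/2}$. Downward induction on $k$ proves the claim.

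In particular, $2B_{ii}-1$ has density proportional to $(1-s^2)^{(N-1)/2}$, with normalizing factor of order $\sqrt N$. Fix $\sigma>0$ and put $s_N=\sigma\sqrt{2\log N/N}$. The events
$$\{2B_{ii}-1>s_N\}\qquad\text{and}\qquad E_i=\{s_N<2B_{ii}-1<2s_N\}$$
both have probability $N^{-\sigma^2+o(1)}$. A union bound with $\sigma>1$ proves the upper estimate.

For the lower estimate, let $\sigma<1$, and put $\alpha=(N-2)/2$. Let $\phi$ be the probability density proportional to $(y(1-y))^\alpha$. The case $k=2$ shows that $(B_{11},B_{22})$ has density proportional to $\phi(y)\phi(z)J(y,z)$, where
$$J(y,z)=\int\Big(1-\frac{v^2}{yz}\Big)_+^\alpha\Big(1-\frac{v^2}{(1-y)(1-z)}\Big)_+^\alpha dv .$$
Put $J_0=\int(1-v^2)_+^{2\alpha}dv$. Replacing both denominators by the smaller or the larger of them shows that $J/J_0$ lies between $\sqrt{yz}$ and $\sqrt{(1-y)(1-z)}$. So $J/J_0\le1$ everywhere, and $J/J_0\to1/2$ uniformly in $N$ as $y,z\to1/2$.

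Since $\phi$ concentrates at $1/2$, the joint density is $(1+o(1))\phi(y)\phi(z)$ uniformly on $E_1\cap E_2$. Likewise, the density of $B_{11}$ is $(1+o(1))\phi(y)$ on $E_1$. Hence
$$\mathbb P(E_1\cap E_2)=(1+o(1))\,\mathbb P(E_1)^2 .$$
As $N\,\mathbb P(E_1)\to\infty$, Chebyshev's inequality shows that some $E_i$ occurs with probability tending to 1. ∎

The last lemma uses two published facts. The eigenvalues of $B$ have density proportional to $|\Delta|=\prod_{i<j}|\lambda_i-\lambda_j|$ on $[0,1]^N$, so they form a real Jacobi ensemble.

- Their empirical distribution converges weakly, in probability, to the arcsine law $\varrho(d\lambda)=d\lambda/(\pi\sqrt{\lambda(1-\lambda)})$ [12, 5].
- Selberg's integral [10] gives, for $s>0$ and a constant $C_N$ independent of $s$,
$$\int_{[0,1]^N}|\Delta|\prod_n(1-\lambda_n)^{s-1}\,d\lambda=C_N\prod_{j=0}^{N-1}\frac{\Gamma(s+j/2)}{\Gamma(s+(N+j+1)/2)} .$$

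**Lemma A.3.** *As $N\to\infty$, we have $\log\lambda_1=O_P(N^{-2})$ and, uniformly in $x=m/N$,*
$$\zeta(x)+x\log\lambda_1-o_P(1)\le\frac{\log Z}N\le\zeta(x)+o_P(1).$$

*Proof.* By scaling, $\mathbb P(\lambda_1<s)=s^{N(N+1)/2}$ for $0<s<1$. This proves the first claim.

The elementary integral $\int\log(1-t\lambda)\,d\varrho=2\log\frac{1+\sqrt{1-t}}2$, valid for $|t|\le1$, gives
$$\Phi(t)=-\tfrac12\int\log(1-t^2\lambda^2)\,d\varrho. \tag{17}$$
Put $\Phi_N(t)=-N^{-1}\log d_t$. The arcsine law gives $\Phi_N(t)\to\Phi(t)$ in probability for each $t<1$. By monotonicity and the continuity of $\Phi$, also $\Phi_N(1)\ge\Phi(1)-o_P(1)$.

For the reverse inequality, divide Selberg's integral at $s=1/2$ by its value at $s=1$. The product telescopes, and the duplication formula gives
$$\mathbb E\det(\mathbb I-B)^{-1/2}=\frac{\Gamma(1/2)\,\Gamma(N+1)}{\Gamma(\frac{N+1}2)\,\Gamma(\frac N2+1)}=2^N .$$
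Apply Markov's inequality to $\det(\mathbb I-B)^{-1/2}$ and the arcsine law to $\det(\mathbb I+B)^{-1/2}$. This yields
$$\Phi_N(1)\le\log2-\log\tfrac{1+\sqrt2}2+o_P(1)=\Phi(1)+o_P(1).$$

The functions $\Phi_N$ are increasing and $\Phi$ is continuous. Hence $\sup_{0\le t\le1}|\Phi_N(t)-\Phi(t)|=o_P(1)$. It follows that the minimum of $N^{-1}\log(t^{-m}/d_t)$ over $0<t\le1$ is $\zeta(x)+o_P(1)$. For $1<t<1/\lambda_1$, we have $t^{-m}/d_t\ge\lambda_1^m/d_1$, and $\Phi(1)\ge\zeta(x)$. Together these give both bounds. ∎
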